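# On nonatomic Banach lattices and subspaces of spaces with unconditional bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton and Wojtaszczyk proved that an order-continuous nonatomic Banach lattice $X$ with an unconditional basis is isomorphic to $X(\ell_2)$. We ask whether it is enough for $X$ to embed into a space with an unconditional basis. It is enough if the embedding is complemented. It is also enough if $X$ has the bounded approximation property and does not contain both $c_0$ and $\ell_1$. Neither of these last two conditions can be dropped: we construct two such embedded lattices, one superreflexive and one with a Schauder basis, which do not even contain their squares.

## 1. Introduction

A function space and a sequence space can be the same Banach space, as the Haar basis of $L_p[0,1]$, $1<p<\infty$, shows. Kalton and Wojtaszczyk [8] determined when this happens. They proved that an order-continuous nonatomic Banach lattice $X$ with an unconditional basis is isomorphic to $X(\ell_2)$. They deduced that a space $Y$ with an unconditional basis is isomorphic to such a lattice exactly when $Y$ is isomorphic to $Y(\ell_2)$. The rearrangement invariant case had been treated in [7]. Later McClaran [11] showed that a space with an unconditional basis is isomorphic to a nonatomic lattice which is *not* order-continuous exactly when it contains $c_0$.

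A rearrangement invariant space on $[0,1]$ has an unconditional basis as soon as it embeds into a space with one ([10], Section 2.c). This suggests the following question. Is $X$ isomorphic to $X(\ell_2)$ whenever $X$ is an order-continuous nonatomic lattice which embeds into a space with an unconditional basis?

We first show (Theorem 2.3) that the answer is positive if the identity of $X$ is the sum of a pointwise unconditionally convergent series of compact operators. This covers all complemented subspaces of spaces with an unconditional basis or an unconditional finite-dimensional decomposition. We then show (Theorem 3.1) that an arbitrary embedding suffices if $X$ has the bounded approximation property and omits at least one of $c_0$ and $\ell_1$. In particular the answer is positive for every nonatomic lattice with the approximation property which embeds into a Hardy space $H_1(\mathbf T^n)$. For reflexive spaces the reduction of the second result to the first is a theorem of Feder [3]. For lattices containing $\ell_1$ a different argument is needed.

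Finally we show (Theorem 4.1) that the answer is negative in general, and that it becomes negative when either hypothesis of the second result is removed. The examples combine an idea from Szankowski's lattice without the approximation property [12] with the use of varying exponents, which goes back to Figiel [4].

## 2. Lattices with unconditional expansions

All spaces are real, and [9], [10] are our general references. We write $X\sim Y$ for isomorphism of Banach spaces, and "contains" always refers to an isomorphic copy. If $X$ is an order-continuous Banach lattice, $X(\ell_2)$ is the completion of the finitely nonzero sequences in $X$ under the norm $\|(\sum|f_j|^2)^{1/2}\|$. Any countable index set may be used, so $X(\ell_2)(\ell_2)=X(\ell_2)$. We need Krivine's theorem in the following form ([10], Theorem 1.f.14; [8], Theorem 2.1).

**Theorem 2.1.** *An operator $T:X\to Y$ between order-continuous Banach lattices acts coordinatewise from $X(\ell_2)$ to $Y(\ell_2)$ with norm at most $K_G\|T\|$, where $K_G$ is Grothendieck's constant.*

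In Sections 2 and 3 we represent a separable order-continuous nonatomic lattice $X$ as a Köthe function space on $[0,1]$. Both $X$ and $X^*$ then lie between $L_\infty$ and $L_1$, with continuous inclusions. We write $|F|$ for the measure of a set $F$, and identify a bounded function with its multiplication operator. If $(r_n)$ are the Rademacher functions, then $r_nf\to0$ weakly for each $f\in X$. By this and order continuity, whenever $K$ is a compact operator from $X$ and $L$ is a compact operator into $X$,
$$\lim_{n\to\infty}\|Kr_nL\|=0,\qquad \lim_{|F|\to0}\|\chi_FL\|=0.\tag{2.1}$$
Since $L_1$ does not contain $c_0$, every weakly unconditionally Cauchy series in $X^*$ converges in $L_1$ to its weak$^*$ sum. We also use Khintchine's inequality
$$\Big(\sum|x_j|^2\Big)^{1/2}\le\sqrt2\;\mathbb E\Big|\sum\varepsilon_jx_j\Big|,\tag{2.2}$$
where the $\varepsilon_j$ are independent random signs.

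Call a sequence $(U_j)$ of operators on a Banach space *unconditional* if $\sum U_jf$ converges unconditionally for every $f$. The finite sums $\sum\pm U_j$ are then uniformly bounded. An operator has an *unconditional expansion* if it is the pointwise sum of an unconditional sequence of finite rank operators. If the terms are only required to be compact, we speak of a *compact unconditional expansion*.

**Lemma 2.2.** *If $(U_j)$ is unconditional on $X$, then $f\mapsto(U_jf)$ is bounded from $X$ to $X(\ell_2)$, and $(f_j)\mapsto\sum U_jf_j$ is bounded from $X(\ell_2)$ to $X$.*

*Proof.* The first claim follows by applying (2.2) to finite segments of $(U_jf)$. Applied in $X^*$, (2.2) gives $\|(\sum_{j\le n}|U_j^*g|^2)^{1/2}\|\le C\|g\|$. The second claim follows by duality and the Cauchy–Schwarz inequality. ∎

We can now state our first main result.

**Theorem 2.3.** *Let $X$ be an order-continuous nonatomic Banach lattice whose identity has a compact unconditional expansion. Then $X\sim X(\ell_2)$.*

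Such an $X$ is separable. The following lemma provides a substitute for a basis.

**Lemma 2.4.** *For $X$ as in Theorem 2.3 there are operators $A:X\to X(\ell_2)$ and $B:X(\ell_2)\to X$ such that $BA=I$ and every coordinate of $A$ is compact. If the expansion has finite rank terms, the coordinates can be taken to be norm limits of finite rank operators.*

*Proof.* Let $S_n$ be the partial sums of the expansion. Passing to a subsequence of $(S_n)$ gives another expansion of the same kind. The closed span of the ranges of the compact operators $S_m^*$ has a countable dense subset $\Gamma$. For each $g\in\Gamma$ we have $S_n^*g\to g$ in $L_1$, and after passing to a subsequence the convergence holds almost everywhere.

Egorov's theorem gives increasing sets $E_k$ with $|E_k|\to1$ such that, for all $k$ and $g\in\Gamma$, the convergence is uniform on $E_k$. Thus $\chi_{E_k}(I-S_n^*)g\to0$ in $X^*$. By compactness, $\|S_m(I-S_n)\chi_{E_k}\|\to0$ as $n\to\infty$, for all $m$ and $k$. Passing to a further subsequence of $(S_n)$, we may assume that
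$$\|(I-S_n)S_m\|\le4^{-n},\qquad\|S_m(I-S_n)\chi_{E_n}\|\le4^{-n}\qquad(m<n).$$

Put $S_0=S_{-1}=0$, $E_0=\emptyset$ and
$$U_j=S_j-S_{j-1},\qquad\widetilde U_j=S_{j+1}-S_{j-2},\qquad D_k=\chi_{E_k\setminus E_{k-1}}.$$
All three sequences are unconditional. We have
$$(I-\widetilde U_j)U_j=(I-S_{j+1})U_j+S_{j-2}(I-S_{j-1})-S_{j-2}(I-S_j),$$
so $\|(I-\widetilde U_j)U_jD_k\|\le6\cdot4^{-j}$ for $j>k$.

By Lemma 2.2 and Theorem 2.1 the operators
$$A'f=(U_jD_kf)_{j>k},\qquad B'\big((f_{jk})_{j>k}\big)=\sum_kD_k\sum_{j>k}\widetilde U_jf_{jk}$$
are bounded. Let $T=B'A'$. For each $k$,
$$D_k(I-T)=D_kS_kD_k+\sum_{j>k}D_k(I-\widetilde U_j)U_jD_k,$$
and the series converges in operator norm. So the coordinates of $A''f=(D_k(I-T)f)_k$ are of the required kind. With $B''((f_k))=\sum D_kf_k$ we have $B'A'+B''A''=I$. Take $A=(A',A'')$, and let $B$ be the sum of $B'$ and $B''$ on the corresponding coordinates. ∎

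*Proof of Theorem 2.3.* As in [8], we use a gliding hump argument with Rademacher functions. By Theorem 2.1, $A$ and $B$ induce operators $\widehat A:X(\ell_2)\to X(\ell_2)(\ell_2)$ and $\widehat B$ with $\widehat B\widehat A=I$. Enumerating $\mathbf N^2$, write $\widehat AF=(L_\nu F)_{\nu\ge1}$. Each $L_\nu:X(\ell_2)\to X$ is compact.

Fix $0<\varepsilon<\|\widehat B\|^{-1}$. We choose integers $a_1<b_1<a_2<\cdots$ and Rademacher functions $\rho_\nu$ so that the operators $C_\nu=S_{b_\nu}-S_{a_\nu}$ satisfy
$$\|C_\mu\rho_\nu L_\nu-\delta_{\mu\nu}\rho_\nu L_\nu\|\le\varepsilon2^{-\mu-\nu}\qquad(\mu,\nu\ge1).\tag{2.3}$$
At step $\nu$, first take $a_\nu$ so large that $\|(S_b-S_{a_\nu})\rho_\mu L_\mu\|$ is small for all $b>a_\nu$ and $\mu<\nu$. Next use (2.1) to choose $\rho_\nu$ making $\|S_{a_\nu}\rho_\nu L_\nu\|$ and $\|C_\mu\rho_\nu L_\nu\|$, $\mu<\nu$, small. Finally choose $b_\nu$ making $\|(I-S_{b_\nu})\rho_\nu L_\nu\|$ small.

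Define
$$VF=\sum_\nu\rho_\nu L_\nu F,\qquad Wf=(\rho_\mu C_\mu f)_\mu.$$
The sequence $(C_\nu)$ is unconditional, so Lemma 2.2 shows that $W$ and $F\mapsto\sum C_\nu\rho_\nu L_\nu F$ are bounded. By (2.3), $V$ is also well defined and bounded, and $\|WV-\widehat A\|\le\varepsilon$. Thus $\widehat BWV$ is invertible, and $X\sim X(\ell_2)\oplus Z$ for some $Z$. Pełczyński's decomposition method gives
$$X\sim X(\ell_2)\oplus X(\ell_2)\oplus Z\sim X(\ell_2)\oplus X\sim X(\ell_2).\qquad∎$$

**Corollary 2.5.** *Let $Y$ be an order-continuous Banach lattice whose identity has a compact unconditional expansion. Then $Y\sim Y(\ell_2)$ exactly when $Y$ is isomorphic to an order-continuous nonatomic lattice.*

*Proof.* If $Y\sim X$ with $X$ order-continuous and nonatomic, Theorems 2.3 and 2.1 give $Y\sim X(\ell_2)\sim Y(\ell_2)$. Conversely, represent $Y$ as a Köthe space. The mixed norm space $Y(L_2[0,1])$ is order-continuous, nonatomic and isometric to $Y(\ell_2)$. ∎

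For spaces with an unconditional finite-dimensional decomposition, the next statement is contained in [1], Proposition 3.3, which extends a result of [6].

**Proposition 2.6.** *If the identity of an order-continuous nonatomic lattice $X$ has an unconditional expansion, then $X$ is isomorphic to a complemented subspace of a space with an unconditional basis.*

*Proof.* Take $A$ and $B$ from Lemma 2.4. Approximate the $j$-th coordinate of $A$ by an operator with range in the span $F_j$ of finitely many disjoint characteristic functions, making the sum of the errors less than $\|B\|^{-1}$. The resulting operator $\widetilde A$ takes values in $\{(f_j)\in X(\ell_2):f_j\in F_j\}$. This space has an unconditional basis, and $B\widetilde A$ is invertible. ∎

## 3. Subspaces of spaces with unconditional bases

**Theorem 3.1.** *Let $X$ be an order-continuous nonatomic Banach lattice which does not contain both $c_0$ and $\ell_1$. The following are equivalent.*

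1. *$X$ has the bounded approximation property and embeds into a space with an unconditional basis.*
2. *The identity of $X$ has an unconditional expansion.*
3. *$X$ is isomorphic to a complemented subspace of a space with an unconditional basis.*

*When they hold, $X\sim X(\ell_2)$. If $X$ does not contain $c_0$, the approximation property suffices in* (1).

In view of Section 2, only (1) ⇒ (2) needs proof. Fix an embedding $J:X\to Y$ with $\|J\|\le1$, where $Y$ has a 1-unconditional basis $(e_m)$ with partial sum projections $P_n$. Put $\psi_m=J^*e_m^*$.

A *mean beyond $N$* is a convex combination of the $P_n$ with $n>N$. Means $Q_1,Q_2,\dots$ are *successive* if each is beyond all the indices used by its predecessors. They are then positive diagonal operators increasing to the identity, so their differences form an unconditional sequence. This gives the following criterion.

$(*)$ *If $T$ is an operator on $X$ and $\sum_j\|JK_j-Q_jJT\|<\infty$ for some finite rank operators $K_j$ on $X$ and successive means $Q_j$, then $T$ has an unconditional expansion.*

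Indeed, the expansion is $(K_j-K_{j-1})$, with $K_0=0$.

We need two lemmas for the case where $X$ does not contain $c_0$. In that case norm bounded increasing sequences in $X$ converge, and there is a band projection $\Pi:X^{**}\to X$ ([10], Theorem 1.c.4). In particular, the unit ball of $X$ is closed under almost everywhere convergence. We claim no novelty for the first lemma, whose proof uses the idea of order dentability [5].

**Lemma 3.2.** *If $X$ embeds into $Y$ as above and does not contain $c_0$, then $X$ has the Radon–Nikodým property.*

*Proof.* It suffices to show that every operator $b:L_1[0,1]\to X$ has a Bochner density (see [2]). For a dyadic interval $I$, the sums $\sum|b\chi_{I'}|$ over finer and finer dyadic partitions of $I$ increase and have norm at most $\|b\||I|$. Their limits define a positive operator dominating $\pm b$. So we may assume $b\ge0$.

Let $I_n(\omega)$ be the dyadic interval of length $2^{-n}$ containing $\omega$, and put $f_n(\omega)=2^nb\chi_{I_n(\omega)}$. As functions of two variables the $f_n$ form a nonnegative martingale. They converge almost everywhere to a function $f$ whose conditional expectations are at most $f_n$. Moreover $\|f(\omega)\|_X\le\|b\|$ almost everywhere, and $f$ is strongly measurable by Pettis's theorem. Subtracting the operator with density $f$, we may assume that $b\ge0$ and $f=0$. We show that then $b=0$.

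Otherwise $E=\{b^*1\ge\delta\}$ has positive measure for some $\delta>0$. Let $\mathcal C$ be the image under $b$ of the probability densities supported in $E$. It is bounded and convex, and $\|x\|_1\ge\delta$ for $x\in\mathcal C$. For almost every $\omega\in E$ the elements
$$x_n(\omega)=|E\cap I_n(\omega)|^{-1}\,b\chi_{E\cap I_n(\omega)}\in\mathcal C$$
are eventually at most $2f_n(\omega)$, and so tend to zero almost everywhere. For almost every $\omega\in E$ we also have $\psi_m(x_n(\omega))\to(b^*\psi_m)(\omega)$ for all $m$.

Given $x\in\mathcal C$ and $N$, the vector $(\psi_m(x))_{m\le N}$ lies in the closed convex hull of the vectors $((b^*\psi_m)(\omega))_{m\le N}$ for these $\omega$. Take a suitable finite convex combination of the $x_n(\omega)$ and let $n$ be large. This gives $x'\in\mathcal C$ with $\|P_NJ(x'-x)\|$ arbitrarily small and $\|x'-x\|_1\ge\delta$.

Iterating, we find $(y_k)\subset\mathcal C$ such that $J(y_{k+1}-y_k)$ is a small perturbation of a seminormalized block sequence. This sequence is unconditional and has bounded partial sums. It therefore spans $c_0$, a contradiction. ∎

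**Lemma 3.3.** *Suppose in addition that $X$ has the approximation property. Let $H:X\to Y$ have finite rank, and let $N\in\mathbf N$ and $\varepsilon>0$. Then there are a finite rank operator $K$ on $X$, a mean $Q$ beyond $N$ and a set $F$ with $|F|<\varepsilon$ such that*
$$\|(JK-QJ)\chi_{F^c}\|<\varepsilon,\qquad\|H(I-K)\chi_{F^c}\|<\varepsilon.$$

*Proof.* We may increase $N$ at will. Let $\mathcal C$ be the convex hull of the operators $P_nJh$, where $n>N$, $0\le h\le1$ and $\int(1-h)\le4^{-n}$. We claim that $\mathcal C$ is at distance zero from the space of all $JK$ with $K$ of finite rank.

If not, some bounded functional $\phi$ on the finite rank operators from $X$ to $Y$ vanishes on all the $JK$ and is at least 1 on $\mathcal C$. These operators embed isometrically into $C(B_{X^{**}}\times B_{Y^*})$, where the balls carry their weak$^*$ topologies. So there is a finite signed measure $\mu$ on this product with
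$$\phi(g\otimes y)=\int\xi(g)\,y^*(y)\,d\mu(\xi,y^*)=:\langle uy,g\rangle\qquad(g\in X^*,\ y\in Y).$$
The operator $u:Y\to X^{**}$ satisfies $uJ=0$ and factors through the inclusion $L_\infty(|\mu|)\to L_1(|\mu|)$. By Lemma 3.2, $\Pi u$ is nuclear ([2], Section VI.4). Write $\Pi u=\sum y_i^*\otimes x_i$ with $\sum\|y_i^*\|\|x_i\|<\infty$. Since $\Pi uJ=0$, the approximation property gives $\sum y_i^*(Jx_i)=0$ ([9], Theorem 1.e.4).

The elements $\xi_m=(I-\Pi)ue_m$ are disjoint from $X$ in $X^{**}$. Fix $n>N$, and put $\xi=\sum_{m\le n}|\xi_m|$ and $g=1+\sum_{m\le n}|\psi_m|$. Then
$$0=(\xi\wedge1)(g)=\inf_{0\le h\le1}\Big(\xi(hg)+\int(1-h)g\Big).$$
Choose $h_n$ for which the bracket is at most $4^{-n}$. Then $P_nJh_n\in\mathcal C$, and $P_nJh_n\to J$ pointwise. Hence
$$\phi(P_nJh_n)=\sum_iy_i^*(P_nJh_nx_i)+\sum_{m\le n}\xi_m(h_n\psi_m)\longrightarrow0.$$
This contradiction proves the claim.

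Choose an element of $\mathcal C$ close to some $JK$. By convexity of the conditions on $h$, it can be written $\sum c_nP_nJh_n$ with one $h_n$ for each $n$. Put $Q=\sum c_nP_n$ and $F=\bigcup_n\{h_n<1-2^{-n}\}$. Then $|F|\le2^{-N}$ and $\|(\sum c_nP_nJh_n-QJ)\chi_{F^c}\|\le2^{-N}$. This gives the first inequality, with any prescribed accuracy.

For the second, use the Hahn–Banach theorem to write $H=\widetilde HJ$, where $\widetilde H=\sum_{i\le d}z_i^*\otimes z_i$ acts on $Y$. Then
$$H(I-K)=\widetilde H(QJ-JK)+\sum_{i\le d}J^*(I-Q^*)z_i^*\otimes z_i.$$
The series $\sum_mz_i^*(e_m)\psi_m$ is weakly unconditionally Cauchy, so $J^*(I-P_n^*)z_i^*\to0$ in $L_1$. If $N$ was large enough, the functions $J^*(I-Q^*)z_i^*$ are therefore uniformly small outside a set of small measure. Add that set to $F$. ∎

*Proof of Theorem 3.1.* **Case 1: $X$ does not contain $c_0$.** Put $F_0=[0,1]$ and $Q_0=0$. We construct successive means $Q_1',Q_1,Q_2',Q_2,\dots$, finite rank operators $K_k',K_k$, sets $F_k$ with $|F_k|\le2^{-k}$, and functions $\rho_k$ with $|\rho_k|=\chi_{F_{k-1}}$. With $L_k=K_k-K_k'$, they will satisfy
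$$\|(JK_k'-Q_k'J)\chi_{F_k^c}\|\le2^{-k},\qquad\|(JK_k-Q_kJ)\chi_{F_k^c}\|\le2^{-k},\tag{3.1}$$
$$\|Q_{k-1}J\rho_k(I-L_k)\chi_{F_k^c}\|\le2^{1-k},\tag{3.2}$$
$$\|\chi_{F_k}L_i\|\le4^{-k}\qquad(i<k).\tag{3.3}$$

At step $k$, first obtain $K_k'$ and $Q_k'$ from Lemma 3.3 with $H=0$. By (2.1) we can take $\rho_k=r_n\chi_{F_{k-1}}$ with $\|Q_{k-1}J\rho_kK_k'\|\le2^{-k}$. Then obtain $K_k$ and $Q_k$ from Lemma 3.3 with $H=Q_{k-1}J\rho_k$. Let $F_k$ be the union of the two exceptional sets. If these are small enough, (3.3) holds by (2.1).

Put $G_k=\bigcup_{j\ge k}F_j$ and $D_k=\chi_{G_{k-1}\setminus G_k}$. Then $\sum_{k\ge1}D_k=1$ almost everywhere, $\rho_k^2D_k=D_k$, and $D_k$ vanishes on $F_j$ for $j\ge k$. Define the finite rank operators $C_k=\rho_kL_k\rho_kD_k$. By (3.2),
$$\|Q_{k-1}J(D_k-C_k)\|\le2^{1-k}.\tag{3.4}$$

We check that $(C_k)$ is unconditional. Given $f\in X$, let $f_k=\rho_kD_kf$ and $x_k=L_kf_k$. By (3.1), $\|Jx_k-(Q_k-Q_k')Jf_k\|\le2^{1-k}\|f\|$. For a finite set $\sigma\subset\mathbf N$,
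$$\sum_{k\in\sigma}(Q_k-Q_k')Jf_k=\mathbb E\Big(\sum_{k\in\sigma}\varepsilon_k(Q_k-Q_k')\Big)J\Big(\sum_{k\in\sigma}\varepsilon_kf_k\Big),$$
and this has norm at most $\|\sum_{k\in\sigma}D_kf\|$. So $\sum x_k$ converges unconditionally. Since $|\rho_k|\le D_k+D_{k+1}+\chi_{G_{k+1}}$,
$$\Big|\sum_{k\in\sigma}C_kf\Big|\le\sqrt2\Big(\sum_{k\in\sigma}|x_k|^2\Big)^{1/2}+\sum_{k\in\sigma}\chi_{G_{k+1}}|x_k|.$$
By (3.3), $\|\chi_{G_{k+1}}x_k\|\le4^{-k}\|f\|$. Together with (2.2), this shows that $\sum C_kf$ converges unconditionally.

Now $I=\sum C_k+T_0+T_1$, where $T_i=\sum_{k\equiv i}(D_k-C_k)$ and congruences are modulo 2. It remains to expand $T_i$. For $j\not\equiv i$, let $R_j$ be the part of this sum with $k<j$. The $R_j$ are uniformly bounded. Since $0\le Q_j\le Q_{k-1}$ for $k>j$, (3.4) gives $\|Q_jJ(T_i-R_j)\|\le2^{1-j}$. By (3.3), $\|\chi_{F_j}R_j\|\le j4^{-j}$. Using (3.1) we obtain
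$$\|JK_j\chi_{F_j^c}R_j-Q_jJT_i\|\le2^{-j}\|R_j\|+j4^{-j}+2^{1-j}.$$
Thus $(*)$ applies to $T_i$ along the indices $j\not\equiv i$.

**Case 2: $X$ does not contain $\ell_1$.** Then $X^*$ does not contain $c_0$ ([9], Proposition 2.e.8). So $X^*$ is order-continuous and separable, and $X^{**}$ is a space of functions on $[0,1]$.

Let $L_n$ be finite rank operators converging pointwise to $I$. Given finitely many $f_i\in X^{**}$ and $g_i\in X^*$, choose a set $E$ of measure close to 1 on which all the $f_i$ are bounded. Then
$$\langle f_i,(\chi_EL_n\chi_E)^*g_i\rangle\longrightarrow\int_Ef_ig_i.$$
Hence the identity of $X^*$ is in the weak operator closure of the bounded set of all operators $(\chi_EL_n\chi_E)^*$. Taking convex combinations and using separability, we find a bounded sequence of finite rank operators $M_n$ on $X$ with $M_n^*\to I$ pointwise.

We finish by a convexity argument, as in the reflexive case (cf. [3]). For $y^*\in Y^*$ the series $\sum y^*(e_m)\psi_m$ converges in norm, because $X^*$ does not contain $c_0$. So $(JM_n-P_nJ)^*y^*\to0$. By dominated convergence, $JM_n-P_nJ$ is weakly null in $C(B_{X^{**}}\times B_{Y^*})$. Mazur's theorem gives finite rank operators $K_j$ and successive means $Q_j$ with $\|JK_j-Q_jJ\|\le2^{-j}$. Now apply $(*)$. ∎

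The spaces $L_p$, $1<p<\infty$, and $H_1(\mathbf T^n)$ have unconditional bases and do not contain $c_0$ (for the Hardy spaces see [8], Section 3). A lattice not containing $c_0$ is order-continuous, so we obtain the following.

**Corollary 3.4.** *Let $X$ be a nonatomic Banach lattice with the approximation property. If $X$ embeds into $H_1(\mathbf T^n)$ for some $n$, or into $L_p[0,1]$ for some $1<p<\infty$, then $X\sim X(\ell_2)$.*

## 4. Lattices which do not contain their squares

**Theorem 4.1.** *There are order-continuous nonatomic Banach lattices $X_1$ and $X_2$ with the following properties.*

1. *Each is a closed sublattice of an order-continuous nonatomic lattice with an unconditional basis.*
2. *$X_1$ is superreflexive, and $X_2$ has a Schauder basis.*
3. *For $\nu=1,2$, the space $X_\nu$ does not contain $X_\nu\oplus X_\nu$. In particular it does not contain $X_\nu(\ell_2)$.*

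We work on $\Omega=\{0,1\}^{\mathbf N}$ with its usual probability measure and coordinates $t_k$. Let $[n]=\{1,\dots,n\}$. A *cylinder of length $n$* is a set obtained by prescribing the coordinates in $[n]$, and $\mathcal A_n$ is the family of these cylinders. For a finite set $I\subset\mathbf N$ put
$$f^I=\big(\mathbb E(|f|^2\mid t_k,\ k\in I)\big)^{1/2}.$$
Then $(f^I)^{I'}=f^{I\cap I'}$. If $F$ is obtained by prescribing the coordinates in $I$, a direct calculation gives
$$\|(\chi_F)^{I'}\|_8=|F|^{1/8}\,2^{-\frac38\#(I\setminus I')}.\tag{4.1}$$

Let $s_0=0$, and let $s_u$ be the least nonnegative integer not of the form $s_a+s_b-s_c$ with $a,b,c<u$. This greedy Sidon sequence is strictly increasing, its positive differences are distinct, and $s_u\le u^3$. For $\alpha=(k,i)\in\mathbf N\times\{0,1\}$ put
$$I_\alpha=\{k\}\cup\{k-s_u:\ s_u<k,\ u\equiv i\pmod 2\}\subset[k].$$
Since the differences are distinct,
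$$\#(I_\alpha\cap I_\beta)\le1\quad(\alpha\ne\beta),\qquad\#(I_\alpha\cap[n])\le1+\sqrt{2n}.\tag{4.2}$$
Since $s_u\le u^3$,
$$\#(I_\alpha\setminus[n])\ge\tfrac12(k-n)^{1/3}\qquad(0\le n<k).\tag{4.3}$$

Our first family of seminorms is
$$w_\alpha(f)=k^{-2}\|\chi_{\{t_k=i\}}f^{I_\alpha}\|_8,\qquad v_n(f)=\sum_{\alpha=(k,i),\ k>n}w_\alpha(f^{[n]}).$$
We combine them in two ways:
$$p_1(f)=\Big(\sum_\alpha w_\alpha(f)^8\Big)^{1/8},\qquad p_2(f)=\sum_\alpha w_\alpha(f)+\sup_nv_n(f).$$

For the second family, list all cylinders as $C_1=\Omega,C_2,\dots$ in order of nondecreasing length. The length $c_l$ of $C_l$ satisfies $2^{c_l}\le l$. Put $q_l=3+1/l$ and $n_0=0$. Choose $n_l>\max(n_{l-1},c_l)$ inductively so that, with $M_l=2^{n_l-c_l}$ and $\lambda_l=2^{l+n_l/q_l}$,
$$\lambda_l\Big(2^{n_{l-1}/2}M_l^{-1/2}+M_l^{-1/q_{l+1}}+2^{-n_l/2+\sqrt{n_l}}\Big)\le2^{-l}.\tag{4.4}$$
This is possible because $q_l>q_{l+1}>2$. Put
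$$N_l(f)=2^{-l}\|\chi_{C_l}f^{[n_l]}\|_{q_l},\qquad z(f)=\Big(\sum_lN_l(f)^3\Big)^{1/3}.$$

Let $X_\nu$ be the closure of $L_\infty(\Omega)$ in the Banach function space with norm $\|f\|=z(f)+p_\nu(f)$. We have
$$\tfrac12\|f\|_2\le z(f)\le\|f\|_4,\qquad\|f\|\le9\|f\|_8.$$
So $X_\nu$ is order-continuous and nonatomic. Below, $X$ denotes either space and $p$ the corresponding $p_\nu$.

For $\alpha=(k,i)$, let $\mathcal B_\alpha$ consist of the sets obtained by prescribing the coordinates in $I_\alpha$, with $t_k=i$. For $B\in\mathcal B_\alpha$, let $B'$ be the set obtained from $B$ by changing the $k$-th coordinate.

**Lemma 4.2.** *There is a constant $M$ with the following property. Choose any sets $B_\alpha\in\mathcal B_\alpha$, and put $f_\alpha=k^2|B_\alpha|^{-1/8}\chi_{B_\alpha'}$. Then $\sum_\alpha\|f_\alpha\|_{X_1}\le M$, and every finite sum of distinct $f_\alpha$ has norm at most $M$ in $X_2$.*

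*Proof.* Let $j=\#I_\alpha$, so that $j\ge k^{1/3}/2$. We have $z(f_\alpha)\le\|f_\alpha\|_4=k^22^{-j/8}$ and $w_\alpha(f_\alpha)=0$. If $\beta=(m,i')\ne\alpha$, then (4.1) and (4.2) give, for every $n$,
$$\max\big(w_\beta(f_\alpha),\,w_\beta(f_\alpha^{[n]})\big)\le m^{-2}k^2\,2^{-\frac38(j-1)}.$$
These bounds are summable in $\alpha$ and $\beta$. The only remaining terms are those with $\beta=\alpha$ in $v_n(f_\alpha)$. They have $k>n$, and by (4.1) and (4.3),
$$w_\alpha(f_\alpha^{[n]})\le2^{-\frac3{16}(k-n)^{1/3}}.$$
Their sum over $\alpha$ is bounded independently of $n$. ∎

Let $A$ be a cylinder of length at least $k$. We write $A(k)$ for the cylinder of length $k$ which agrees with $A$ in the first $k-1$ coordinates and differs from it in the $k$-th. For an operator $T$ on $X$ and a finite family $\mathcal P$ of disjoint cylinders of length at least $k$, put
$$\sigma_{k,\mathcal P}=\Big(\sum_{A\in\mathcal P}\chi_{A(k)}|T\chi_A|^2\Big)^{1/2},\qquad\delta_k(T)=\sup_{\mathcal P}\|\sigma_{k,\mathcal P}\|_2.$$

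**Lemma 4.3.** *For every operator $T$ on $X$ we have $\sum_k\delta_k(T)\le K_GM\|T\|$.*

*Proof.* Choose families $\mathcal P_k$ for finitely many $k$, and write $\sigma_k=\sigma_{k,\mathcal P_k}$. The family $\mathcal B_{(k,0)}\cup\mathcal B_{(k,1)}$ is a partition of $\Omega$. So there are $\alpha(k)=(k,i)$ and $B\in\mathcal B_{\alpha(k)}$ with $|B|^{-1}\int_B\sigma_k^2\ge\|\sigma_k\|_2^2$. Use this $B$ to define $f_{\alpha(k)}$, and put
$$g_k=\Big(\sum_{A\in\mathcal P_k}|T(\chi_Af_{\alpha(k)})|^2\Big)^{1/2}.$$
If $A(k)$ meets $B$, then $A\subset B'$. Hence $g_k\ge k^2|B|^{-1/8}\sigma_k$ on $B$, and so $w_{\alpha(k)}(g_k)\ge\|\sigma_k\|_2$.

In $X_1$, Theorem 2.1 and Lemma 4.2 give
$$\sum_k\|\sigma_k\|_2\le\sum_k\|g_k\|\le K_G\|T\|\sum_k\|f_{\alpha(k)}\|\le K_GM\|T\|.$$
In $X_2$, with $g=(\sum g_k^2)^{1/2}$, they give
$$\sum_k\|\sigma_k\|_2\le\sum_kw_{\alpha(k)}(g)\le\|g\|\le K_G\|T\|\Big\|\sum_kf_{\alpha(k)}\Big\|\le K_GM\|T\|.\qquad∎$$

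Let $\mathcal Q_l$ be the family of the $M_l$ cylinders of length $n_l$ contained in $C_l$.

**Lemma 4.4.** *For every operator $T$ on $X$ there are scalars $d_l(T)$ such that*
$$\lim_{c\to\infty}\ \sum_{l:\,c_l=c}\ \sum_{A\in\mathcal Q_l}\big\|\chi_{C_l}(T-d_l(T))\chi_A\big\|_2^2=0.$$

*Proof.* Put $h_n=\sum_{A\in\mathcal A_n}\chi_A\cdot T\chi_A$. Then $|h_{k-1}-h_k|=\sigma_{k,\mathcal A_k}$. By Lemma 4.3, $h_n$ converges in $L_2$ to a function $h$, and $|h_n-h|\le\sum_{k>c}\sigma_{k,\mathcal A_k}$ for $n\ge c$. Let $d_l(T)$ be the average of $h$ over $C_l$.

If $c_l=c$ and $A\in\mathcal Q_l$, then $C_l$ is the disjoint union of $A$ and the sets $A(k)$, $c<k\le n_l$. On $A$ we have $T\chi_A=h_{n_l}$. The double sum is therefore at most
$$\sum_{k>c}\delta_k(T)^2+\Big(\sum_{k>c}\delta_k(T)+\|h-\mathbb E(h\mid\mathcal A_c)\|_2\Big)^2,$$
which tends to zero. ∎

For $A\in\mathcal Q_l$ put $u_A=\lambda_l\chi_A$, so that $N_l(u_A)=1$. Let $z_l=(\sum_{m\ne l}N_m^3)^{1/3}$.

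**Lemma 4.5.** *For $A\in\mathcal Q_l$ we have $p(u_A)\le8\cdot2^{-l}$. For every operator $T$ on $X$,*
$$M_l^{-1}\sum_{A\in\mathcal Q_l}z_l(Tu_A)\le18K_G2^{-l}\|T\|.$$

*Proof.* By (4.1) and (4.2), both $w_\alpha(\chi_A)$ and $w_\alpha(\chi_A^{[n]})$ are at most $k^{-2}2^{-n_l/2+\sqrt{n_l}}$. The first claim follows from (4.4).

Let $g=(\sum_A|Tu_A|^2)^{1/2}$. By Theorem 2.1, $\|g\|\le9K_G\lambda_l\|T\|$. Let $z_<$ and $z_>$ be the $\ell_3$-sums of the $N_m$ over $m<l$ and over $m>l$. Since $z_<(f)\le2^{n_{l-1}/2}\|f\|_2$,
$$M_l^{-1}\sum_Az_<(Tu_A)\le2^{n_{l-1}/2}M_l^{-1/2}\|g\|_2.$$
For $m>l$ we have $\sum_AN_m(Tu_A)^{q_m}\le N_m(g)^{q_m}$, because $q_m\ge2$. Put $q=q_{l+1}$, so that $q\ge q_m\ge3$. Minkowski's inequality gives $(\sum_Az_>(Tu_A)^q)^{1/q}\le z_>(g)$, and hence
$$M_l^{-1}\sum_Az_>(Tu_A)\le M_l^{-1/q_{l+1}}\|g\|.$$
Add the two estimates, and use $\|g\|_2\le2\|g\|$ and (4.4). ∎

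*Proof of Theorem 4.1.* (1) Each of $N_l$, $w_\alpha$ and $v_n$ is a lattice norm of finitely many numbers $\|f\chi_F\|_2$, taken over disjoint sets $F$. It thus defines an equivalent lattice norm on $L_2$ of their union. Orthonormal bases of the spaces $L_2(F)$ together form a 1-unconditional basis for this norm.

Let $Z$ be the $\ell_3$-sum of the spaces defined by the $N_l$. Let $W_1$ be the $\ell_8$-sum of those defined by the $w_\alpha$. Let $W_2$ be the direct sum of their $\ell_1$-sum and the $c_0$-sum of the spaces defined by the $v_n$. We have $v_n(f)\to0$ for bounded $f$, and hence for all $f\in X_2$. So the diagonal map identifies $X_\nu$ with a closed sublattice of $Z\oplus W_\nu$. This lattice is order-continuous and nonatomic, and it has an unconditional basis.

We note for later use that neither $W_\nu$ contains $\ell_3$. Indeed, operators from $\ell_3$ to a Hilbert space are compact. By a gliding hump argument, a copy of the $\ell_3$ basis in $W_\nu$ would therefore have a subsequence equivalent to the basis of $\ell_8$, $\ell_1$ or $c_0$.

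(2) The lattice $Z\oplus W_1$ is 2-convex and 8-concave, so $X_1$ is superreflexive.

For $X_2$ we show that $\|f^{[n]}\|\le C\|f\|$, with $C$ independent of $n$. If $n\ge c_l$, Jensen's inequality gives $N_l(f^{[n]})\le N_l(f)$. If $n<c_l$, then $N_l(f^{[n]})\le2^{-l}\sqrt l\,\|f\|_2$. Also
$$\sum_\alpha w_\alpha(f^{[n]})\le\sum_\alpha w_\alpha(f)+v_n(f),\qquad v_m(f^{[n]})\le v_{\min(m,n)}(f).$$
This proves the bound. Since $|\mathbb E(f\mid\mathcal A_n)|\le f^{[n]}$, the conditional expectations are uniformly bounded on $X_2$. Each partial sum of the Haar expansion of $f$ is dominated by $f^{[n]}+f^{[n+1]}$ for some $n$, and the Haar functions have dense span. So they form a basis of $X_2$.

(3) Suppose that $(f,g)\mapsto T_1f+T_2g$ embeds $X\oplus X$ into $X$. For each $l$ choose $a_l,b_l$ with
$$a_l^2+b_l^2=1,\qquad a_ld_l(T_1)+b_ld_l(T_2)=0,$$
and put $S_l=a_lT_1+b_lT_2$. The cylinders of a given length have total measure 1. Lemma 4.4, applied to $T_1$ and $T_2$, therefore gives an infinite set $\Lambda\subset\mathbf N$ along which
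$$\eta_l:=|C_l|^{-1}\sum_{A\in\mathcal Q_l}\|\chi_{C_l}S_l\chi_A\|_2^2\longrightarrow0.$$
We may assume that $(a_l,b_l)\to(a,b)$ along $\Lambda$. Then $S_l$ converges in norm to $S=aT_1+bT_2$, which is an isomorphic embedding of $X$ into itself.

Since $q_l\ge2$, we have $N_l(S_lu_A)\le|A|^{-1/2}\|\chi_{C_l}S_l\chi_A\|_2$ for $A\in\mathcal Q_l$. So the average of $N_l(S_lu_A)^2$ over $\mathcal Q_l$ is at most $\eta_l$. Combine this with Lemma 4.5, applied to $I$ and to $S_l$. We can then choose $A_l\in\mathcal Q_l$ so that the vectors $u_l=u_{A_l}$ satisfy
$$N_l(u_l)=1,\qquad z_l(u_l)+p(u_l)\to0,\qquad z(Su_l)\to0\qquad(l\in\Lambda).$$

In $Z\oplus W_\nu$, the distance from $u_l$ to the unit sphere of the $l$-th summand of $Z$ tends to zero. So a subsequence of $(u_l)$ is equivalent to the basis of $\ell_3$. Passing to a further subsequence, we make $\sum z(Su_l)$ so small that $z(Sf)\le\frac12\|Sf\|$ on the closed span. On this span $p(Sf)\ge\frac12\|Sf\|$, so the $W_\nu$-component of $S$ embeds $\ell_3$ into $W_\nu$. This is a contradiction. ∎

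*Remark.* The space $X_1$ contains neither $c_0$ nor $\ell_1$, and $X_2$ has the bounded approximation property. So neither hypothesis used in Theorem 3.1 to pass from an embedding to $X\sim X(\ell_2)$ can be omitted. That theorem shows in turn that $X_1$ fails the approximation property, and that $X_2$ contains both $c_0$ and $\ell_1$. By Theorem 2.3, neither space is isomorphic to a complemented subspace of a space with an unconditional finite-dimensional decomposition.
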